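\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\UR}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\DCF}{\operatorname{DCF}_{0,m}}
\newcommand{\DCFA}{\operatorname{DCF}_{0,m}\operatorname{A}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\ind}{\mathrel{\ooalign{\hidewidth$\mid$\hidewidth\cr\lower.7ex\hbox{$\smile$}\cr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
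\numberwithin{equation}{section}

\title[Rank spectra of differential equations]{Rank spectra of differential equations in difference-differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Scanlon proved that every completion in $\DCFA$ of a trivial minimal type of $\DCF$ has $\SU$-rank one. We remove the hypothesis of triviality and determine all possibilities for the set of $\SU$-ranks of the completions of a minimal type. This set is $\{1\}$ exactly when the type is trivial or orthogonal to all of its transforms. Otherwise it is $[r,\omega]$, or $\{N,2N\}\cup[3N,\omega]$, or $\{N\}\cup[N+s,\omega]$ with $s$ the degree of a nonconstant rational factor of $T^N-1$. All of these sets occur. We also remove the hypothesis of minimality: a type of finite rank either keeps its rank or acquires infinite rank, and we give an exact criterion for which happens.
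\end{abstract}

\maketitle

\section{Introduction}

Differential equations differ widely in how much room they leave for difference equations. Let $\sigma$ be an automorphism commuting with the derivation. The solutions of $y'=0$ form a field, and difference equations of every order can be imposed on them. Distinct nonconstant solutions of $y'=y^3-y^2$ are algebraically independent \cite{Ros,Kol74}, so such a solution is either periodic under $\sigma$ or satisfies no difference equation over $\mathbb Q$. The equation $y'=1/t$, where $t'=1$ and $\sigma(t)=t+1$, behaves in a third way. None of its solutions satisfies a difference equation over $\mathbb Q(t)$, yet it turns into $y'=0$ as soon as one solution is adjoined.

Lascar rank measures these differences. Let $K$ be an algebraically closed inversive difference-differential field, and let $p$ be a complete type over $K$ in the theory $\DCF$ of differentially closed fields with $m$ commuting derivations. In the theory $\DCFA$, which has in addition a generic automorphism $\sigma$, the type $p$ is only partial. We put
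\[
\Sp(p):=\{\SU(a/K): a\models p\},\qquad \SU(p):=\sup\Sp(p),
\]
and call $\Sp(p)$ the \emph{rank spectrum} of $p$.

The main theorem of Li and Scanlon \cite[Theorem 3.1]{LiS} says that $\Sp(p)=\{1\}$ if $p$ is minimal and trivial. They reach the same conclusion for a minimal type orthogonal to all of its transforms $p^{\sigma^\ell}$, $\ell\geq1$. They also prove that $\SU(p)\leq\omega$ for every minimal $p$, with equality for the generic type of a minimal group that maps definably onto one of its transforms. This covers the constants and the Manin kernels. It leaves open the value of $\SU(p)$ for other nontrivial minimal types, the question of which finite ranks occur, and the behavior of types that are not minimal.

We give a complete answer for minimal types. Call a minimal type \emph{active} if it is nontrivial and is nonorthogonal to $p^{\sigma^\ell}$ for some $\ell\geq1$. Write $[r,\omega]$ for the set of ordinals from $r$ to $\omega$. Theorem~\ref{thm:main} says that $\Sp(p)=\{1\}$ if and only if $p$ is not active, and that the spectrum of an active type is one of the following:
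\begin{itemize}
\item an interval $[r,\omega]$, where $1\leq r\leq\omega$;
\item a set $\{N\}\cup[N+s,\omega]$, where $s$ is the degree of a nonconstant divisor of $T^N-1$ in $\mathbb Q[T]$;
\item a set $\{N,2N\}\cup[3N,\omega]$.
\end{itemize}
The second form comes from inhomogeneous linear equations and the third from Riccati equations. In Section~\ref{sec:examples} we realize every set on the list, so the list cannot be shortened. For instance, if $\beta$ is a sufficiently general element with $\sigma^2(\beta)=\beta$, then the solutions of $y'=y^2+\beta$ have ranks $2,4,6,7,8,\ldots,\omega$, and never $1$, $3$ or $5$.

In Section~\ref{sec:higher} we drop minimality. Every type satisfies the sharp bounds $\UR(p)\leq\SU(p)\leq\omega\cdot\UR(p)$. If $\UR(p)$ is finite, then $\SU(p)$ is either equal to $\UR(p)$ or infinite, and it equals $\UR(p)$ exactly when no extension of $p$ is nonorthogonal to an active minimal type. We also compute the rank of every realization whose transforms are independent, and for $m=1$ we reduce types of infinite rank to types of finite rank.

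Several ingredients have predecessors. Di Vizio, Hardouin and Wibmer \cite{DHW} described the difference-algebraic relations among solutions of first order linear equations, and of linear systems with almost simple Galois group, in extensions without new constants. Their work on simple groups builds on that of Chatzidakis, Hrushovski and Peterzil \cite{CHP}. The relations that we meet for types nonorthogonal to the constants are versions of theirs. To find the spectrum we must also treat the solutions which do bring new constants, and compute their ranks. Our handling of commutative groups follows the pattern of \cite[Section 4]{Hr01}. Upper bounds for $\SU$-rank in terms of transcendence degrees appear in \cite{BM,FKM}, and the inequality $\UR(p)\leq\SU(p)$ is an instance of a general theorem of Lange \cite{Lan}.

\section{Background on ranks, minimal types and Galois groups}
\label{sec:background}

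\begin{conv}
We work in a large saturated model $\UU$ of an arbitrary completion of $\DCFA$, with derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$ and field of constants $\CC$. A \emph{closed field} is a small algebraically closed subfield stable under $\Delta$, $\sigma$ and $\sigma^{-1}$. The letters $K$, $L$, $M$ always denote closed fields.

The symbols $\tp$, $\acl$, $\ind$, $\UR$, $\perp$ and the words ``type'', ``definable'' and ``independent'' refer to $\DCF$ unless we say otherwise. The symbols $\acl_\sigma$, $\ind^\sigma$ and $\SU$ refer to $\DCFA$. For a type $p$ or a definable set $X$ we write $p_i$ and $X_i$ for the transforms under $\sigma^i$. For a finite interval $J\subseteq\mathbb Z$ we write $X_J:=\prod_{i\in J}X_i$.
\end{conv}

We use the following properties of $\DCFA$ from \cite[Proposition 3.1]{LS16}; see also \cite{CP}. The theory is supersimple, and $\acl_\sigma(A)$ is the closed field generated by $A$. We have $a\ind^\sigma_KL$ if and only if $\acl_\sigma(Ka)\ind_KL$. Every small difference-differential field extending $K$ embeds into $\UU$ over $K$. We also use the Lascar inequalities
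\[
\SU(a/Kb)+\SU(b/K)\leq\SU(ab/K)\leq\SU(a/Kb)\oplus\SU(b/K),
\]
and the same inequalities for $\UR$.

\begin{definition}
A tuple $a$ is \emph{free} over $K$ if $(\sigma^ia)_{i\in\mathbb Z}$ is independent over $K$. For $i\geq0$ put
\[
u_i(a/K):=\UR(\sigma^ia/K,a,\ldots,\sigma^{i-1}a).
\]
If $\UR(a/K)$ is finite, put $\dim(a/K):=\sum_iu_i(a/K)\in\mathbb N\cup\{\infty\}$.
\end{definition}

For minimal types, the last part of the next lemma is contained in \cite[Section 5]{LiS}.

\begin{lemma}\label{lem:dim}
Let $K\subseteq L$.
\begin{enumerate}
\item The sequence $u_i(a/K)$ is nonincreasing. It is constant if and only if $a$ is free over $K$.
\item We have $u_i(a/L)\leq u_i(a/K)$, with equality for all $i$ if and only if $a\ind^\sigma_KL$.
\item If $\dim(a/K)$ is finite, then $\SU(a/K)\leq\dim(a/K)$. If $\tp(a/K)$ is minimal, then $\SU(a/K)\leq\omega$, and $\SU(a/K)$ is finite unless $a$ is free.
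\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\sigma$ gives $u_i(a/K)=\UR(\sigma^{i+1}a/K,\sigma a,\ldots,\sigma^ia)\geq u_{i+1}(a/K)$. A dependence among the $\sigma^ia$, or between them and $L$, involves finitely many indices, which can be shifted to be nonnegative. Thus (1) and (2) follow from transitivity of independence. By (2), forking lowers a finite dimension. For a minimal type, the dimension is finite unless $a$ is free, and it is finite after any forking extension. This gives (3).
\end{proof}

\begin{lemma}\label{lem:realize}
Let $p$ be a type over $K$.
\begin{enumerate}
\item The type $p$ has a free realization.
\item Let $x_i\models p_i$ for $0\leq i\leq N$, and suppose that each of $(x_0,\ldots,x_{N-1})$ and $(x_1,\ldots,x_N)$ is independent over $K$. Then there is $a$ with
\[\tp(a,\ldots,\sigma^Na/K)=\tp(x_0,\ldots,x_N/K).\]
\item Put $L=\acl_\sigma(Kb)$. A pair $(a,b)$ is free over $K$ if and only if $b$ is free over $K$, $a$ is free over $L$, and $a\ind_{Kb}L$.
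\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take independent realizations $x_i\models p_i$, $i\in\mathbb Z$. In both (1) and (2), stationarity shows that $\sigma|_K$ extends to an isomorphism of differential fields sending $x_i$ to $x_{i+1}$. Extend it to an automorphism of a small differential field, and embed the result into $\UU$ over $K$.

Each side of (3) says that the $\sigma^ib$ are independent over $K$, and that each $\sigma^ia$ is independent over $K\sigma^ib$ from $L\cup\{\sigma^ja:j\neq i\}$.
\end{proof}

Let $F$ be the fixed field of $\sigma$ in $\CC$. The next lemma is our means of computing finite ranks exactly.

\begin{lemma}\label{lem:fixed}
Suppose that $\UR(a/L)$ is finite and that $a\in\acl_\sigma(Lbf)$, where $b\ind^\sigma_La$ and $f$ is a finite tuple of constants fixed by a positive power of $\sigma$. Then $\SU(a/L)=\dim(a/L)$.
\end{lemma}

\begin{proof}
The constants fixed by $\sigma^n$ form a finite-dimensional vector space over $F$. After adding to $b$ a basis chosen independently of $ab$, we may assume that $f$ is a tuple from $F$. Put $M=\acl_\sigma(Lb)$ and $M'=\acl_\sigma(Ma)$. Neither side of the desired equality changes when $L$ is replaced by $M$.

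An element of $F$ has $\SU$-rank at most one. Hence the $\SU$-rank of $f$ over a closed field is its transcendence degree, and
\[
\SU(a/M)=\SU(f/M)-\SU(f/M')=\operatorname{tr.deg}(M'/M).
\]
Inside $M(f)^{\mathrm{alg}}$, the $\UR$-rank over $M$ is the transcendence degree. So the last quantity is $\dim(a/M)$.
\end{proof}

We need the following results from geometric stability theory. Two types over $K$ are \emph{interalgebraic} if they have realizations which are interalgebraic over $K$. Such types have the same spectrum.

\begin{fact}\label{fact:gst}
\leavevmode
\begin{enumerate}
\item Nonorthogonality is an equivalence relation on minimal types, and it preserves triviality. A minimal type orthogonal to $\CC$ is locally modular \cite{LS25}, and hence one-based.
\item The geometry of a nontrivial locally modular minimal type over $K$ is projective or affine over a division ring, according as the type is modular or not \cite{Hr87}, \cite[Chapter 5]{Pil}. Nonorthogonal modular minimal types over $K$ are interalgebraic \cite[Corollary 2.5.5]{Pil}.
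\item A connected one-based $K$-definable group $G$ is commutative. Every type over $K$ in a $K$-definable $G$-torsor is the generic type of a $K$-definable coset of a connected $K$-definable subgroup. If $G$ is strongly minimal, its generic type is modular. Finite products of one-based groups are one-based. See \cite{HP} and \cite[Chapter 4]{Pil}.
\item If $\tp(a/K)$ is nonorthogonal to a type $q$ over $K$, then some $b\notin K$ definable over $Ka$ has a $q$-internal type. The automorphisms fixing $K\cup q(\UU)$ induce on the realizations of $\tp(b/K)$ a $K$-definable, $q$-internal group of permutations, the binding group \cite[Section 7.4]{Pil}.
\end{enumerate}
\end{fact}

\begin{definition}
A minimal type $p$ is \emph{active} if it is nontrivial and $p\not\perp p_\ell$ for some $\ell\geq1$. Otherwise it is \emph{inactive}. A minimal type over $K$ is \emph{split} if it is nontrivial and modular, or if it is interalgebraic with the generic type of $\CC$.
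\end{definition}

Activity depends only on the nonorthogonality class, and it is preserved by $\sigma$. We state the results of \cite[Theorem 3.1 and Proposition 3.8]{LiS} in this language.

\begin{fact}[Li--Scanlon]\label{fact:LiS}
If $p$ is an inactive minimal type over $K$, then $\Sp(p)=\{1\}$.
\end{fact}

The following normal forms are known; for the part concerning the constants, compare \cite[Section 3]{FLLN}. We include the deduction because we need everything to be defined over $K$ itself.

\begin{lemma}\label{lem:normal}
A nontrivial minimal type over $K$ which is not split is interalgebraic with a type whose set $X$ of realizations has one of the following forms.
\begin{enumerate}
\item The set $X$ is a $K$-definable torsor under a one-based strongly minimal $K$-definable group.
\item We have $X=gY(\CC)$, where $(H,Y)$ is a homogeneous space over $\CC\cap K$, the point $g\in H(\UU)$ generates a strongly normal extension of $K$ with Galois group $H$, and $gH(\CC)$ is the set of realizations of $\tp(g/K)$. Moreover $(H,Y)$ is a connected one-dimensional group acting on itself, or $(\Aff_1,\mathbb A^1)$, or $(\PGL_2,\mathbb P^1)$.
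\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the type $p$ is orthogonal to $\CC$, so that its geometry is affine. Let $\Lambda$ and $\Lambda'$ be distinct parallel lines. By one-basedness,
\[\acl(K\Lambda)\cap\acl(K\Lambda')=\acl(Kc)\]
for some $c$ with $\UR(c/K)=1$. This field contains no realization of $p$, since $\Lambda\cap\Lambda'=\varnothing$. It depends only on the direction of $\Lambda$. Indeed, if a parallel $\Lambda''$ outside the plane of $\Lambda$ and $\Lambda'$ gave a different field, we would get $\Lambda\subseteq\acl(K\Lambda'\Lambda'')$, which is false; and any two parallels can be compared with a third in general position.

Put $q=\tp(c/K)$, and let $c_1,\ldots,c_n\models q$. For any $e\models p$, the affine subspace through $e$ spanned by the corresponding directions has algebraic closure $\acl(Kec_1\ldots c_n)$ over $K$. Its dimension does not depend on $e$. So every realization of $p$ is independent from $c_1,\ldots,c_n$ over $K$.

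On the other hand $p\not\perp q$, so we may assume that $p$ is $q$-internal. By the previous paragraph the binding group acts transitively on $p(\UU)$, and so does its connected component, because $p$ is stationary. This component is one-based, hence commutative, and therefore acts regularly. This is case (1).

Now suppose that $p\not\perp\CC$. We may assume that $p$ is $\CC$-internal. Since $p$ is not split, it is weakly orthogonal to $\CC$. Its realizations in a differential closure of $K$ generate a strongly normal extension with connected Galois group $H$. As $K$ is algebraically closed, this extension is generated by a solution $g\in H(\UU)$ of a logarithmic differential equation over $K$ \cite[Section VI.9]{Kol}. A realization of $p$ generates the fixed field of a subgroup $H'$ of codimension one, and $H$ acts faithfully on the curve $Y=H/H'$. The faithful transitive actions of connected algebraic groups on curves are those listed in (2).
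\end{proof}

\section{The rank spectrum of a minimal type}
\label{sec:minimal}

This section is devoted to the following classification.

\begin{theorem}\label{thm:main}
Let $K$ be a closed field and let $p$ be a minimal type over $K$. Then $\Sp(p)=\{1\}$ if and only if $p$ is inactive. If $p$ is active, then its realizations of $\SU$-rank $\omega$ are exactly the free ones, and $\Sp(p)$ is one of the following sets:
\begin{enumerate}
\item[(a)] $[r,\omega]$, where $1\leq r\leq\omega$;
\item[(b)] $\{N\}\cup[N+s,\omega]$, where $N\geq1$ and $s$ is the degree of a nonconstant divisor of $T^N-1$ in $\mathbb Q[T]$;
\item[(c)] $\{N,2N\}\cup[3N,\omega]$, where $N\geq1$.
\end{enumerate}
For every $m\geq1$ and every completion of $\DCFA$, each of these sets is the spectrum of a minimal type over some closed field.
\end{theorem}

\begin{remark}
In particular, $\SU(p)$ is always $1$ or $\omega$, and the two sufficient conditions of Li and Scanlon for rank one are together necessary. We do not assume that a realization of $p$ generates a differential field of finite transcendence degree. That can fail for $m\geq2$ \cite{Kow}.
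\end{remark}

We start with two lemmas in which no group appears.

\begin{lemma}\label{lem:omega}
If $p$ is an active minimal type over $K$ and $a\models p$ is free, then $\SU(a/K)=\omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dim} it is enough to prove that $\SU(a/K)\geq n$ for all $n$. We use induction on $n$, for all $K$, $p$ and $a$ at once.

Let $p\not\perp p_\ell$. Since $p$ is nontrivial, over some parameter set $B\supseteq K$ there are pairwise independent but jointly dependent realizations of the nonforking extensions of $p$, $p_\ell$ and $p$. We may choose $B\ind^\sigma_Ka$. Then $a$ is free over $M=\acl_\sigma(B)$. By stationarity there is a realization $b$ of the nonforking extension of $p$ to $M$ such that each of $a$, $\sigma^\ell a$, $b$ is algebraic over $M$ and the other two.

Let $j\geq0$. The $2j+\ell+1$ elements $\sigma^ia$ with $-j\leq i\leq j+\ell$ are independent over $M$. They are algebraic over $M$ together with the $2j+\ell+1$ elements
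\[
a,\ldots,\sigma^{\ell-1}a,\qquad\sigma^{-j}b,\ldots,\sigma^jb.
\]
So the latter elements are independent too. Hence $b$ is free over $M$ and $a\notin\acl_\sigma(Mb)$. Since $b\in\acl_\sigma(Ma)$, the inductive hypothesis gives
\[
\SU(a/K)=\SU(a/M)\geq\SU(a/Mb)+\SU(b/M)\geq1+n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
If $p$ is active and split, then $\Sp(p)=[1,\omega]$.
\end{lemma}

\begin{proof}
Let $\ell\geq1$ be least with $p\not\perp p_\ell$. Then $p$ and $p_\ell$ are interalgebraic, by Fact~\ref{fact:gst}(2) in the modular case and trivially for the constants. Any $\ell$ consecutive transforms of $p$ are pairwise orthogonal.

Suppose that $x\models p$ and $y\models p_\ell$ are interalgebraic and nonalgebraic over $L\supseteq K$. Lemma~\ref{lem:realize}(2), applied over $L$, gives $a$ with $\tp(a,\sigma^\ell a/L)=\tp(x,y/L)$. For every $M\supseteq L$ with $a\notin M$, pairwise orthogonality gives $\dim(a/M)=\ell$. Therefore $\SU(a/L)=1$. Taking $L=K$ shows that $1\in\Sp(p)$.

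Now let $b\models p$ have finite rank $n$, and put $L=\acl_\sigma(Kb)$. There are $x\models p$ and $y\models p_\ell$ such that $x,y,b$ are pairwise independent but jointly dependent over $K$. This holds because a projective line has three points or, for the constants, by addition. Choose $(x,y)\ind_{Kb}L$, and take $a$ as in the previous paragraph. Then $b\in\acl_\sigma(Ka)$, so $\SU(a/K)=n+1$. Finally, $\omega\in\Sp(p)$ by Lemma~\ref{lem:omega}.
\end{proof}

Until the proof of Theorem~\ref{thm:main}, the type $p$ is active and $X=p(\UU)$ is as in Lemma~\ref{lem:normal}. Let
\[
N=N(X):=\min\{n: X_{[0,n]}\text{ contains a tuple which is dependent over }K\}.
\]
If there is no such $n$, then all realizations are free and $\Sp(p)=\{\omega\}$. So we assume that $N$ is finite. Note that $N\geq1$, and that $X_J$ is a complete type over $K$ whenever $|J|\leq N$.

In each case we shall attach to $a\in X$ an element $c\in\acl_\sigma(Ka)$ for which $\SU(a/Kc)$ is finite and known. Since $\SU(a/K)\leq\omega$, the Lascar inequalities then give
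\begin{equation}\label{eq:add}
\SU(a/K)=\SU(a/Kc)+\SU(c/K).
\end{equation}

In case (2) of Lemma~\ref{lem:normal} we need the Galois groups of several transforms taken together. In a fixed differential closure of $K$, choose a point $g_i$ of the $i$th transform of $gH(\CC)$ for each $i$, so that $X_i=g_iY_i(\CC)$. For a finite interval $J$, the extension generated by $g_J=(g_i)_{i\in J}$ is strongly normal. Its Galois group is a connected algebraic subgroup $\Gamma_J\leq H_J$ defined over $\CC\cap K$, and $g_J\Gamma_J(\CC)$ is a complete type both over $K$ and over $K\cup\CC$. For $J'\subseteq J$, the projection $\Gamma_J\to\Gamma_{J'}$ is onto. The Zariski closure $g_J\Gamma_J$ is defined over $K$, so it has a $K$-point. Thus
\begin{equation}\label{eq:kh}
g_J=kh\qquad\text{with } k\in H_J(K)\text{ and } h\in\Gamma_J(\UU).
\end{equation}

If $\Gamma_J$ is transitive on $Y_J$, then all tuples in $X_J$ have the same type over $K\cup\CC$, so each of them is independent over $K\cup\CC$. Otherwise $\Gamma_J$ has an orbit $O$ of smaller dimension defined over $\CC\cap K$, and $g_JO(\CC)\subseteq kO$ consists of dependent tuples. Hence
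\begin{equation}\label{eq:trans}
\Gamma_J\text{ is transitive on }Y_J\quad\Longleftrightarrow\quad|J|\leq N.
\end{equation}

We first treat torsors. These are case (1) of Lemma~\ref{lem:normal}, and case (2) with $\dim H=1$, where we put $G=H(\CC)$. We write the group $G$ additively.

\begin{prop}\label{prop:torsor}
Suppose that $X$ is a torsor under $G$ as above. There is a connected $K$-definable subgroup $S\leq G_{[0,N]}$ of rank $N$, equal to $\Gamma_{[0,N]}(\CC)$ in case \textup{(2)}, with the following property. If $w\in G$ and $(w,\ldots,\sigma^Nw)$ is generic in $S$ over $K$, then $\Sp(p)=[r,\omega]$ for $r=\SU(w/K)$. Such a $w$ exists, and $1\leq r\leq N$.
\end{prop}

\begin{proof}
We construct $S$, together with a $K$-definable equivariant map
\[\pi:X_{[0,N]}\longrightarrow G':=G_{[0,N]}/S,\]
so that the following hold:
\begin{enumerate}
\item[(i)] the group $S$ projects onto $G_{[0,N-1]}$ and onto $G_{[1,N]}$;
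\item[(ii)] every tuple in $X_{[0,N-1]}$ is independent over $K\cup\bigcup_i\sigma^iG'$;
\item[(iii)] the generic type of $G'$ is minimal, active and split.
\end{enumerate}
In case (2), take $S=\Gamma_{[0,N]}(\CC)$ and let $\pi(x)$ be the class of $x-k$ modulo $\Gamma_{[0,N]}$, with $k$ as in \eqref{eq:kh}. The group $G'$ consists of the constant points of a one-dimensional algebraic group. Conditions (i)--(iii) follow from \eqref{eq:trans} and the sentences before it.

In case (1), let $x\in X_{[0,N]}$ be dependent over $K$. By Fact~\ref{fact:gst}(3), $x$ is generic in a $K$-definable coset $x+S$, where $S$ is connected of rank $N$. Put $\pi(x')=(x'-x)+S$. The minimality of $N$ gives (i). By (i) the map $G_0\to G'$ has finite kernel, and (iii) follows.

For (ii), let $z\in X_{[0,N-1]}$ and let $c$ be a finite tuple from the groups $\sigma^iG'$. After passing to a maximal independent subtuple, we may assume that $c$ is generic over $K$ in a product $G^*$ of these groups. Then $(z,c)$ is generic in a $K$-definable coset $W\subseteq X_{[0,N-1]}\times G^*$ which projects onto $G^*$. The fibre of $W$ over $0$ is a nonempty $K$-definable subset of the complete type $X_{[0,N-1]}$, so it is all of it. Hence $W$ is the whole product, and $z\ind_Kc$.

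Now define $c:X\to G'$ by $c(a)=\pi(a,\ldots,\sigma^Na)$. This map is onto. Indeed, given $c_0\in G'$, condition (i) lets us apply Lemma~\ref{lem:realize}(2) over $\acl_\sigma(Kc_0)$ to a generic point of $\pi^{-1}(c_0)$. The same argument, applied to a generic point of $S$, produces $w$. We have $\dim(w/K)=N$, so $1\leq r\leq N$.

Fix $a\in X$, and put $c=c(a)$ and $L=\acl_\sigma(Kc)$. By (i) and (ii), every $a'\in X$ with $c(a')=c$ has $\dim(a'/L)=N$. Replace $w$ by a $\DCFA$-conjugate over $K$ with $w\ind^\sigma_Ka$, and let $a'=a+w$. Then $c(a')=c$.

Over $\acl_\sigma(La)$ the element $a'$ is interdefinable with $w$, so it has dimension $N$ and $\SU$-rank $r$. Over $\acl_\sigma(Lw)$ it is interdefinable with $a$, so it has dimension $N$ and $\SU$-rank $\SU(a/L)$. By Lemma~\ref{lem:dim}(2), neither of these extensions forks over $L$. Therefore $\SU(a/L)=\SU(a'/L)=r$.

By (iii) and Lemma~\ref{lem:split}, the values of $\SU(c/K)$ for $c\in G'$ make up $[0,\omega]$. We conclude by \eqref{eq:add}.
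\end{proof}

\begin{prop}\label{prop:affine}
Suppose that $H=\Aff_1$. Let $V$ be the set of differences of elements of $X$, and let $v\in V\smallsetminus\{0\}$. The ideal
\[
I:=\{Q\in\mathbb Z[T]: v^{Q(\sigma)}\in K^\times\CC^\times\}
\]
is generated by a monic divisor $P$ of $T^N-1$ of some degree $s\geq1$, and $\Sp(p)=\{N\}\cup[N+s,\omega]$.
\end{prop}

\begin{proof}
Let $\chi:\Aff_1\to\mathbb G_m$ be the linear part, and let $\chi_i$ be the linear part of the $i$th coordinate. Then $V_i=\chi(g_i)\CC$.

Each $\Gamma_J$ is connected and solvable. It is therefore the semidirect product of a torus and its unipotent radical $R_J$, which is a linear space of translations. The torus fixes a point $y^0$ with coordinates in $\CC\cap K$, and the $\Gamma_J$-orbit of $y^0$ is $y^0+R_J$. By \eqref{eq:trans}, $R_J$ is the full group of translations exactly when $|J|\leq N$. Also, $R_J$ projects onto $R_{J'}$ for $J'\subseteq J$.

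Take $J=[0,N]$. Then $R_J$ is the kernel of a linear form $\lambda=\sum\lambda_iy_i$ over $\CC\cap K$ with $\lambda_0\lambda_N\neq0$. Since $R_J$ is normal in $\Gamma_J$, we have $\chi_i=\chi_0$ on $\Gamma_J$ whenever $\lambda_i\neq0$. Hence $\phi(y):=\lambda(y-y^0)$ satisfies $\phi(\gamma y)=\chi_0(\gamma)\phi(y)$ for $\gamma\in\Gamma_J$. With $k$ as in \eqref{eq:kh}, put
\[
\pi(x):=\chi_0(k)\,\phi(k^{-1}x).
\]
This is an affine function over $K$ involving both $x_0$ and $x_N$. It satisfies $\pi(g_Jy)=\chi(g_0)\phi(y)$, so it maps $X_J$ onto $V$. As in Proposition~\ref{prop:torsor}, the map $c(a):=\pi(a,\ldots,\sigma^Na)$ sends $X$ onto $V$.

Fix $a\in X$, and put $c=c(a)$ and $L=\acl_\sigma(Kc)$. For any $J'\supseteq[0,N-1]$, the automorphisms over $K\cup\CC$ given by $R_{J'}(\CC)$ act transitively on $X_{[0,N-1]}$ and fix $V_i$ pointwise for $i\in J'$. Hence $a,\ldots,\sigma^{N-1}a$ are independent over $L$, and $\dim(a/L)=N$.

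The difference of two points in the fibre over $c$ has the form $yv$, where $y\in\CC$ satisfies a fixed linear difference equation of order $N$ with coefficients in $\CC$. So the fibre is a coset of a finite-dimensional $F$-vector space. Choose a point of the fibre and a basis of this space, independently of $a$ over $L$. Lemma~\ref{lem:fixed} then gives $\SU(a/L)=N$. By \eqref{eq:add},
\[
\Sp(p)=\{N+\SU(c/K):c\in V\}.
\]
The point $c=0$ contributes $N$.

The set $V^*=V\smallsetminus\{0\}=\chi(g)\mathbb G_m(\CC)$ is a complete type of the kind treated in Proposition~\ref{prop:torsor}, with group $\mathbb G_m$. In particular it has no $K$-point, so $1\notin I$. Since $\chi_N(h)=\chi_0(h)$, we have $\chi(g_N)/\chi(g_0)\in K$, so $T^N-1\in I$. The quotient $\mathbb Z[T]/I$ is torsion free, because $K$ and $\CC$ are algebraically closed. Thus $I=(P)$ for a monic nonconstant divisor $P$ of $T^N-1$.

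Regard a polynomial of degree at most $n$ as a character of $\mathbb G_m^{n+1}$. It is trivial on the Galois group attached to $V^*_{[0,n]}$ exactly when it lies in $I$. So $N(V^*)=s$, and the subgroup $S$ for $V^*$ is the kernel of $P$. The corresponding element $w\in\CC^\times$ has dimension $s$ and satisfies $w^{P(\sigma)}=1$, whence $\sigma^Nw=w$. By Lemma~\ref{lem:fixed}, $\SU(w/K)=s$. So the spectrum of $V^*$ is $[s,\omega]$, as required.
\end{proof}

\begin{prop}\label{prop:projective}
If $H=\PGL_2$, then $\Sp(p)=\{N,2N\}\cup[3N,\omega]$.
\end{prop}

\begin{proof}
The group $\PGL_2$ is simple and its algebraic automorphisms are inner. By Goursat's lemma, either $\Gamma_J=\PGL_2^J$, or the projection of $\Gamma_J$ to some pair of coordinates is the graph of conjugation by some $\theta\in\PGL_2(\CC\cap K)$. In the second case $\Gamma_J$ is not transitive.

By \eqref{eq:trans}, $\Gamma_J=\PGL_2^J$ when $|J|\leq N$, while for $J=[0,N]$ the second case holds for the pair $(0,N)$. The first assertion and triple transitivity give:
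\begin{enumerate}
\item[$(*)$] any choice of at most three distinct points from each of $X_0,\ldots,X_{N-1}$ is independent over $K\cup\CC$.
\end{enumerate}
The second assertion and \eqref{eq:kh} give $g_0=k_0h_0$ and $g_N=k_N\theta h_0\theta^{-1}$. So $\mu:=k_0\theta^{-1}k_N^{-1}\in\PGL_2(K)$ maps $X_N$ onto $X$.

Let $\tau:=\mu\circ\sigma^N$, a permutation of $X$. The point $\tau^ja$ is interdefinable over $K$ with $\sigma^{jN}a$. Write $[x_1,x_2,x_3,x_4]$ for the image of $x_4$ under the M\"obius map taking $x_1,x_2,x_3$ to $0,1,\infty$. On points of $X$ this cross-ratio takes values in $\mathbb P^1(\CC)$, and applying $\tau$ to the four points applies $\sigma^N$ to it. Lemma~\ref{lem:realize}(2) shows that $\tau$ has fixed points outside any given closed field. Any triple $e$ of distinct fixed points yields a coordinate
\[
y:X\longrightarrow\mathbb P^1(\CC),\qquad y(x)=[e_1,e_2,e_3,x],
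\]
in which $\tau$ becomes $\sigma^N$.

Suppose that $a$ has exact period $j\in\{1,2\}$ under $\tau$. Both periods occur, as one sees in the coordinate $y$. By $(*)$ we have $\dim(a/K)=jN$. Choose $e\ind^\sigma_Ka$. Since $y(a)$ is fixed by $\sigma^{jN}$, Lemma~\ref{lem:fixed} gives $\SU(a/K)=jN$.

For any other $a$, the points $a,\tau a,\tau^2a$ are distinct. Put
\[
c:=[a,\tau a,\tau^2a,\tau^3a],\qquad L:=\acl_\sigma(Kc).
\]
By $(*)$ we have $\dim(a/L)=3N$. Choose $e$, and a $\DCFA$-conjugate $a'$ of $a$ over $L$, with $ea'\ind^\sigma_La$. Since the two cross-ratios agree, there is $\gamma\in\PGL_2(\CC)$ taking $y(\tau^ja')$ to $y(\tau^ja)$ for $j=0,1,2,3$. Then $\gamma$ and $\sigma^N(\gamma)$ agree at the three distinct points indexed by $j=1,2,3$. So $\gamma$ is fixed by $\sigma^N$, and Lemma~\ref{lem:fixed} gives $\SU(a/L)=3N$. By \eqref{eq:add}, $\SU(a/K)=3N+\SU(c/K)$.

Every $c\in\CC\smallsetminus\{0,1\}$ occurs. Indeed, for such a $c$ the cross-ratio equation determines each of $a$ and $\sigma^{3N}a$ generically from the other three points, so Lemma~\ref{lem:realize}(2) applies over $\acl_\sigma(Kc)$. By Lemma~\ref{lem:split}, $\SU(c/K)$ takes every value in $[0,\omega]$.
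\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An inactive type has spectrum $\{1\}$ by Fact~\ref{fact:LiS}. Let $p$ be active. By Lemmas~\ref{lem:dim}, \ref{lem:realize} and~\ref{lem:omega}, it has realizations of rank $\omega$, and these are exactly the free ones. If $p$ is split, Lemma~\ref{lem:split} applies. Otherwise we put $p$ in the form given by Lemma~\ref{lem:normal}. The spectrum is $\{\omega\}$ if $N$ is infinite, and it is given by Proposition~\ref{prop:torsor}, \ref{prop:affine} or~\ref{prop:projective} if $N$ is finite. The last assertion of the theorem is Proposition~\ref{prop:examples} below.
\end{proof}

\section{Differential equations with prescribed spectrum}
\label{sec:examples}

Write $y'$ for $\delta_1y$. When $m\geq2$, we add to each equation below the conditions $\delta_jy=0$ for $j\geq2$, and we impose the same conditions on the coefficients.

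Fix $N\geq1$ and a monic divisor $P$ of $T^N-1$ of degree $s\geq1$. Choose $\alpha,\beta\in\UU$ with
\[
P(\sigma)\alpha=0,\qquad\sigma^N\beta=\beta,
\]
such that $\alpha,\ldots,\sigma^{s-1}\alpha,\beta,\ldots,\sigma^{N-1}\beta$ are $\delta_1$-algebraically independent over $\mathbb Q$. Such elements exist: adjoin $s+N$ differential indeterminates to $\mathbb Q^{\mathrm{alg}}$, let $\sigma$ act on them by the companion matrices of $P$ and $T^N-1$, and embed the resulting field into $\UU$.

\begin{prop}\label{prop:examples}
Over the closed field $K$ generated by its coefficients, each of the following equations isolates a minimal type with the indicated spectrum:
\[
\begin{array}{ll}
y'=\beta & [N,\omega],\\[2pt]
y'=\alpha y+\beta\qquad & \{N\}\cup[N+s,\omega],\\[2pt]
y'=y^2+\beta & \{N,2N\}\cup[3N,\omega].
\end{array}
\]
If instead all transforms of $\beta$ are $\delta_1$-algebraically independent, then $y'=\beta$ has spectrum $\{\omega\}$.
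\end{prop}

\begin{proof}
Let $X$ be the solution set and take any $x\in X_{[0,N-1]}$. For the second equation, take also any nonzero solutions $v_i$ of $v_i'=\sigma^i(\alpha)v_i$ for $0\leq i<s$. We claim that the $x_i$, together with the $v_i$ when present, are algebraically independent over $K$.

The equations express the coefficients rationally in terms of these elements and their derivatives. So these elements are $\delta_1$-algebraically independent over $\mathbb Q$. The field generated by their derivatives of order at most $n$ is also generated by the elements themselves and the derivatives of order less than $n$ of the $\sigma^i\beta$ for $i<N$ and, when present, the $\sigma^i\alpha$ for $i<s$. The two generating sets have the same size, so the second is algebraically independent. This proves the claim.

In particular $X$ has no $K$-point, so it is a complete minimal type. Since $X_N=X$, the claim also gives $N(X)=N$.

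For the first equation the Galois group is $\mathbb G_a$, and $S$ is defined by $y_N=y_0$. The element $w$ of Proposition~\ref{prop:torsor} is therefore a constant of dimension $N$ fixed by $\sigma^N$. It has rank $N$ by Lemma~\ref{lem:fixed}.

For the second equation the Galois group is all of $\Aff_1$, because $x_0$ and $v_0$ are independent. The ideal $I$ of Proposition~\ref{prop:affine} contains $P$, since $v_0^{P(\sigma)}$ is a constant. It contains no nonzero polynomial of smaller degree, for otherwise we could rescale $v_0,\ldots,v_{s-1}$ by constants to make them dependent over $K$. So $I=(P)$.

For the third equation, a proper connected subgroup of $\PGL_2$ fixes a point of $\mathbb P^1$, and this would give a solution in $K$. So the Galois group is $\PGL_2$, and Proposition~\ref{prop:projective} applies.

Finally, if all transforms of $\beta$ are independent, the proof of the claim shows that $N(X)$ is infinite.
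\end{proof}

\section{Types of higher rank}
\label{sec:higher}

We recall some terminology. Let $A$ be algebraically closed. A type $\tp(b/A)$ is \emph{almost internal} to a minimal type $q$ if, over some $B\ind_Ab$, the tuple $b$ is interalgebraic with an independent tuple of realizations of minimal types nonorthogonal to $q$. If $\tp(a/A)\not\perp q$, then some $b\in\acl(Aa)\smallsetminus A$ has such a type \cite[Section 7.4]{Pil}. In a supersimple theory, a type whose rank is a successor ordinal is nonorthogonal to a type of rank one \cite[Proposition 5.1.12]{Wag}.

It follows that a type $p=\tp(a/K)$ of finite rank has an \emph{analysis}. This is a sequence $b_1,\ldots,b_k$ in $\acl(Ka)$, with $a\in\acl(Kb_1\ldots b_k)$, such that each step $\tp(b_i/\acl(Kb_{<i}))$ is almost internal to a minimal type. Call a step active or inactive according to that minimal type.

Choose an analysis that begins with inactive steps for as long as possible. Thus, if $b$ is the tuple formed by these initial steps, then $\tp(a/\acl(Kb))$ is orthogonal to every inactive minimal type. Let $n(p):=\UR(b/K)$, and let $e(p)$ be the sum of the $\UR$-ranks of all the active steps. Part (3) of the next theorem shows that these numbers do not depend on the choices made.

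\begin{theorem}\label{thm:higher}
Let $p$ be any type over a closed field $K$.
\begin{enumerate}
\item We have $\UR(p)\leq\SU(p)\leq\omega\cdot\UR(p)$.
\item Suppose that $\UR(p)$ is finite. If every extension of $p$ is orthogonal to every active minimal type, then $\SU(p)=\UR(p)$. Otherwise $\SU(p)\geq\omega$.
\item If $\UR(p)$ is finite and $a\models p$ is free, then $\SU(a/K)=\omega\cdot e(p)+n(p)$.
\item Suppose that $m=1$ and that $a\models p$ has differential transcendence degree $d$ over $K$. Let $b\in\acl(Ka)$ have the largest possible finite $\UR$-rank over $K$. Then $\SU(p)=\omega^2\cdot d+\SU(\tp(b/K))$.
\end{enumerate}
\end{theorem}

Both bounds in (1) are attained in every finite rank, by the powers of an inactive minimal type and by the powers of the generic type of $\CC$. We prepare for the proof with three lemmas. The ordinal calculation in the first amounts to de Jongh and Parikh's computation of the maximal order type of a product \cite{dJP}.

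\begin{lemma}\label{lem:upper}
For every tuple $a$ we have $\SU(a/K)\leq\omega\cdot\UR(a/K)$.
\end{lemma}

\begin{proof}
All $\UR$-ranks in $\DCF$ are less than $\omega^{m+1}$ \cite{McG}. Multiplying such an ordinal on the left by $\omega$ raises each exponent in its Cantor normal form by one. For a nonincreasing sequence $u=(u_i)$ of such ordinals, with eventual value $u_\infty$, put
\[
h(u):=\omega\cdot u_\infty\oplus\bigoplus_i(u_i-u_\infty),
\]
where $x-y$ is the ordinal $z$ with $y+z=x$. We claim that $h(u')<h(u)$ whenever $u'\leq u$ termwise and $u'\neq u$.

This is clear if $u'_\infty=u_\infty$. Otherwise, let $j$ be the largest exponent at which the normal forms of $u'_\infty$ and $u_\infty$ differ, and let $[x]$ be the part of $x$ with exponents greater than $j$. The map $x\mapsto[x]$ is monotone and respects both $+$ and $\oplus$. We have $[u'_\infty]=[u_\infty]$, so $[u'_i-u'_\infty]\leq[u_i-u_\infty]$ for all $i$. On the other hand $[\omega\cdot u'_\infty]<[\omega\cdot u_\infty]$. Hence $[h(u')]<[h(u)]$, which proves the claim.

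By Lemma~\ref{lem:dim}(2) and the claim, forking strictly lowers the value of $h$ on the sequence $(u_i(a/K))_i$. So this value bounds $\SU(a/K)$. By the claim again, it is at most the value of $h$ on the constant sequence $\UR(a/K)$, which is $\omega\cdot\UR(a/K)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $a$ is free over $K$, then $\SU(a/K)\geq\UR(a/K)$.
\end{lemma}

\begin{proof}
We show by induction on $\gamma$, for all $K$ and $a$, that $\UR(a/K)\geq\gamma$ implies $\SU(a/K)\geq\gamma$. Limit stages are immediate. If $\UR(a/K)\geq\gamma+1$, there is a finite tuple $b$ such that $\tp(a/Kb)$ forks over $K$ and has rank at least $\gamma$. Replace $b$ by a free realization of a nonforking extension of $\tp(b/Ka)$ to $\acl_\sigma(Ka)$. By Lemma~\ref{lem:realize}(3), the pair $(a,b)$ is free over $K$. By the same lemma, $a$ is free over $L=\acl_\sigma(Kb)$ and $\UR(a/L)\geq\gamma$. So $\SU(a/K)>\SU(a/L)\geq\gamma$.
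\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $\tp(b/L)$ has rank $v$ and is almost internal to a minimal type $q$. If $q$ is inactive, then $\SU(b/L)\leq v$, with equality when $b$ is free. If $q$ is active and $b$ is free, then $\SU(b/L)=\omega\cdot v$.
\end{lemma}

\begin{proof}
By stationarity, the parameters $B$ witnessing almost internality may be chosen with $B\ind^\sigma_Lb$. After replacing $L$ by $\acl_\sigma(LB)$, we may therefore assume that $b=(c_1,\ldots,c_v)$ is an independent tuple of realizations of minimal types nonorthogonal to $q$.

Put $L_j=\acl_\sigma(Lc_{<j})$. If $q$ is inactive, then $\SU(c_j/L_j)\leq1$ by Fact~\ref{fact:LiS}. If $b$ is free, then $c_j$ is free and nonalgebraic over $L_j$, so $\SU(c_j/L_j)$ is $1$ or $\omega$ according as $q$ is inactive or active. Now apply the Lascar inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
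Part (1) follows from Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:realize}(1).

(2) Assume the orthogonality condition and let $a\models p$. We show that $\SU(a/L)\leq\UR(a/L)$ for all $L\supseteq K$, by induction on $\UR(a/L)$. If this rank is positive, choose $b\in\acl(La)\smallsetminus L$ whose type over $L$ is almost internal to a minimal type. That minimal type is inactive by assumption. With $L'=\acl_\sigma(Lb)$, the inductive hypothesis and Lemma~\ref{lem:step} give
\[
\SU(a/L)=\SU(a/L')+\SU(b/L)\leq\UR(a/L')+\UR(b/L)\leq\UR(a/L).
\]
Together with (1), this yields $\SU(p)=\UR(p)$.

If the condition fails, some extension of $p$ to a closed field $L$ is nonorthogonal to an active minimal type $q$. Let $a$ be a free realization of this extension. Some $b\in\acl(La)\smallsetminus L$ has a type almost internal to $q$, and $b$ is free over $L$. By Lemma~\ref{lem:step}, $\SU(a/K)\geq\SU(b/L)\geq\omega$.

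(3) Take an analysis as above, with initial inactive part $b$, and put $L=\acl_\sigma(Kb)$. By Lemma~\ref{lem:realize}(3), each $b_i$ is free over $\acl_\sigma(Kb_{<i})$, and its type there is the nonforking extension of the $i$th step. Lemma~\ref{lem:step} and the Lascar inequalities give
\[
\SU(b/K)=n(p),\qquad\SU(a/L)=\omega\cdot e(p)+n'
\]
for some finite $n'$. It remains to show that $n'=0$.

Suppose not. Then there are $M\supseteq L$ with $a\ind^\sigma_LM$, and $c\in\acl_\sigma(Ma)$, such that $\SU(c/M)=1$. After a shift, $c\in\acl(M,a,\ldots,\sigma^ja)$ for some $j$. In particular $\UR(c/M)$ is finite. After enlarging $M$ independently of $a$, and replacing $c$ by an element of $\acl(Mc)\smallsetminus M$, we may assume that $\tp(c/M)$ is minimal.

The tuples $\sigma^ia$ are independent over $M$, and their types are orthogonal to all inactive minimal types. So $\tp(c/M)$ is active. The elements $c,\sigma^{j+1}c,\sigma^{2(j+1)}c,\ldots$ are independent over $M$, so $\dim(c/M)$ is infinite and $c$ is free. Lemma~\ref{lem:omega} now gives $\SU(c/M)=\omega$, a contradiction.

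(4) For $m=1$ we have $\omega\cdot d\leq\UR(a/Kb)<\omega\cdot(d+1)$. By the choice of $b$, the type $\tp(a/\acl(Kb))$ is orthogonal to all minimal types. Its rank is therefore not a successor, so it is $\omega\cdot d$.

Consider any realization $(a,b)$ of the type of this pair, and put $L=\acl_\sigma(Kb)$. By Lemma~\ref{lem:upper}, $\SU(a/L)\leq\omega^2\cdot d$ and $\SU(b/K)<\omega^2$. Given $b$, we may choose $a$ to be free over $L$ with $a\ind_{Kb}L$. Then $\acl(La)$ contains $d$ elements whose transforms are all differentially independent over $L$. Each of them has $\SU$-rank $\omega^2$ over $L$ and the others \cite{BM}, so $\SU(a/L)=\omega^2\cdot d$. Thus $\SU(a/K)\leq\omega^2\cdot d+\SU(b/K)$ always holds, and for each $b$ equality holds for some $a$. Taking suprema finishes the proof.
\end{proof}

For a minimal type, the supremum $\SU(p)$ is attained at the free realizations. Already in rank two it need not be attained at all.

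\begin{example}\label{ex:manin}
Let $m=1$ and $K=\mathbb Q^{\mathrm{alg}}$. Let $p=\tp(t,x/K)$, where $t'=1$ and $x$ is generic over $K(t)$ in the Manin kernel of an elliptic curve $E$ over $K(t)$ with $j$-invariant $t$. Then $\UR(p)=2$. By \cite[Theorem 5.10]{LiS} and Theorem~\ref{thm:main}, this Manin kernel is active exactly when $E$ is isogenous to $E^{\sigma^\ell}$ for some $\ell\geq1$.

If $t$ is free, there is no such isogeny, so $\SU(t,x/K)\leq\omega+1$. If $t$ is not free, then $\SU(t/K)$ is finite, so $\SU(t,x/K)<\omega\cdot2$. Now take $t$ with $\sigma^nt=t$ and $\dim(t/K)=n$. It differs from an independent conjugate by a constant fixed by $\sigma^n$, so $\SU(t/K)=n$ by Lemma~\ref{lem:fixed}. The Manin kernel is now active, and a free generic $x$ gives $\SU(t,x/K)=\omega+n$. Hence $\SU(p)=\omega\cdot2$, and no completion of $p$ has this rank.
\end{example}

\begin{remark}
We have not determined the full spectrum of a type that is not minimal. Example~\ref{ex:manin} shows that it depends on how the difference equations imposed at one step of an analysis affect the activity of the later steps. For types of infinite rank with $m\geq2$, we obtain only the bounds in Theorem~\ref{thm:higher}(1).
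\end{remark}

\end{document}
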